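# From first-order to continuous collapse in stiff interacting self-avoiding trails on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting self-avoiding trails (ISAT) model polymer collapse by giving a weight $\tau$ to each doubly visited site. When straight passages carry a further weight $p$, simulations show a double-peaked energy distribution at large $p$. It has been disputed whether this is a first-order transition or a finite-size effect.

We prove that, for large $p$, the order of the collapse changes when the length $n$ passes $p^2$. For $n\ll p^2$ the collapse is first-order, and we find its location and barrier. For $p^2\ll n\ll p^{21/10}$ we obtain the exact scaling function of the free energy. Here the collapse is continuous, with a threshold given by the sharp Gagliardo–Nirenberg constant, and coil and globule do not coexist at any temperature.

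We also prove that the low temperature phase is never maximally dense, contrary to what was inferred from simulations.

## 1 Introduction

A polymer in dilute solution shrinks from a coil to a globule as the temperature falls [1]. One lattice model of this collapse uses trails, which may revisit sites but not bonds, with an attraction at revisited sites. On the square lattice its specific heat grows so quickly with length that the order of the transition is hard to determine numerically [2].

Foster [3] added a stiffness weight $p$ and concluded from transfer matrices that the collapse becomes first-order at large $p$. Bedini, Owczarek and Prellberg [4] simulated the same model and found two peaks in the energy distribution at $p=100$. They also found that the stiffness needed for a double peak grows with length, compatibly with $\sqrt n$. They therefore attributed the double peak to a crossover from a first-order transition at $p=\infty$. In addition they concluded that the collapsed phase is maximally dense.

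Later work has not resolved the disagreement. Nahum *et al.* [5] argued from field theory that the collapse of flexible trails is a finely tuned multicritical point. On the Bethe lattice, Dantas *et al.* [6] found a bicritical collapse into a fully dense phase. On a Husimi lattice, Oliveira *et al.* [7] found instead that stiffness produces a critical end-point, and that the dense phase has vacancies. None of these is a proof for the square lattice.

In this paper we prove the crossover proposed in [4] and solve the model on both sides of it (Theorems 1 and 2). We then disprove maximal density for all $\tau$ and $p$ (Theorem 3). Theorems 1 and 2 concern limits in which $n$ and $p$ grow together. They do not decide the order of the transition as $n\to\infty$ at fixed $p$.

We use coarse-graining in the manner of Lebowitz and Penrose [8], the change of measure of Donsker and Varadhan [9], and an idea from compensated compactness [10]. A Gagliardo–Nirenberg threshold is known for planar self-attracting walks and Brownian motion without excluded volume [11, 12]. For trails, the excluded volume must first be shown to cancel the leading attraction, and what remains of it makes the onset continuous. Theorem 3 is a pattern argument in the style of Kesten [13].

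## 2 ISAT

Let $\mathcal T_n$ be the set of $n$-step paths from the origin of $\mathbb Z^2$ that use no bond twice. A *passage* is a pair of consecutive bonds, and is either straight or a *bend*. A *segment* is a maximal straight part of the path.

A site carrying two passages is *doubly visited*. It is a *crossing* if both are straight and a *collision* otherwise. Let $m\le n/2$ be the number of doubly visited sites. Counting the ends of the trail as visits would change $m$ by at most two, which affects none of our results.

ISAT gives a trail the weight $\tau^m$, and we call $m/n$ its energy. Following [4], the collapsed phase is *maximally dense* if

$$v_n=1-2\langle m\rangle/n$$

tends to zero.

## 3 Semi-flexible ISAT

If a trail has $t$ bends, it has $n-1-t$ straight passages. Giving each of these a weight $p$, we have

$$Z_n(\tau,p)=p^{n-1}\hat Z_n,\qquad \hat Z_n=\sum_{\mathcal T_n}\tau^m p^{-t}. \tag{3.1}$$

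We measure $\tau$ from the Bethe lattice collapse line [6],

$$\tau_B=\frac{(p+2)^2}{p^2+2},\qquad \log\tau_B=\frac4p+O(p^{-2}).$$

We write $A\ll B$ for $A/B\to0$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Two elementary facts are used repeatedly. First, at most $4\binom{n-1}{t}2^t$ trails have $t$ bends, so for $z\ge1$

$$\sum_{\mathcal T_n:\ t\ge t_0}p^{-t}\le 4z^{-t_0}e^{2nz/p}. \tag{3.2}$$

Second, a trail can be *padded* by any even number $k\ge4$ of steps. Take its leftmost site, the lowest if there is a choice. Place there the top right corner of a rectangle of width 1 and perimeter $k$. The rectangle meets the trail only at that site and can be spliced into it. This changes $t$ by at most 4 and raises $m$ by 0 or 1. For given $k$, a trail of length $n$ arises from padding in $O(n)$ ways.

## 4 Results

### 4.1 Scaling of the free energy

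Define

$$\Psi(y)=\sup_\varphi\left\{y\int\sin^4\varphi-\frac12\int|\nabla\varphi|^2\right\}, \tag{4.1}$$

where $\varphi\in H^1(\mathbb R^2)$ satisfies $0\le\varphi\le\pi/2$ and $\int\sin^2\varphi=\frac12$. The function $\sin^2\varphi$ will be the local fraction of occupied bonds. The same functional describes magnon droplets in an easy-axis ferromagnet [14].

Let $R$ be the positive radial decaying solution of $\Delta R-R+R^3=0$ in the plane, known as the Townes soliton. Put

$$y_c=\frac12\int R^2\approx5.85.$$

**Theorem 1.** *Let $p\to\infty$ with $p^2\ll n\ll p^{21/10}$, and let $\tau=\tau_Be^{yp/n}$ with $y$ fixed. Then*

$$\frac1p\log\frac{Z_n(\tau,p)}{(p+2)^n}\longrightarrow\Psi(y).$$

*The function $\Psi$ is convex, vanishes for $y\le y_c$, and satisfies*

$$c(y-y_c)^2\le\Psi(y)\le C(y-y_c)^2\qquad(y_c\le y\le y_c+1). \tag{4.2}$$

*Moreover $\Psi(y)/y\to\frac12$ as $y\to\infty$.*

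#### The scaling function

Put $\psi=\sin\varphi$ and $u=\int\psi^4\le\frac12$. As a supremum of affine functions with slopes in $[0,\frac12]$, $\Psi$ is convex and continuous. We use the inequalities of Weinstein [15] and Nash [16],

$$\int\psi^4\le y_c^{-1}\int\psi^2\int|\nabla\psi|^2,\qquad \Big(\int g^2\Big)^2\le C\Big(\int|g|\Big)^2\int|\nabla g|^2.$$

The first is an equality for multiples and dilations of $R$.

Since $|\nabla\varphi|^2\ge|\nabla\psi|^2+\frac14|\nabla(\psi^2)|^2$, they give

$$\tfrac12\int|\nabla\varphi|^2\ge y_cu+cu^2.$$

Conversely, for small $u$ take $\psi$ to be the rescaled copy of $R$ with $\int\psi^2=\frac12$ and $\int\psi^4=u$. Then $\sup\psi^2=O(u)$, so $\frac12\int|\nabla\varphi|^2\le y_cu+Cu^2$. Optimising over $u$ gives $\Psi=0$ for $y\le y_c$, and (4.2).

Finally, take $\varphi=\pi/2$ on a disc, falling to zero in a thin ring. This makes $u$ arbitrarily close to $\frac12$, and so $\Psi(y)/y\to\frac12$.

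#### Coarse-graining

For the rest of the proof set

$$\lambda=n/p^2,\qquad h=p^{-1/10},\qquad b=\lceil hp\rceil,\qquad a=p\log\tau=4+y/\lambda+O(1/p).$$

Thus $\lambda\to\infty$ and $\lambda h\to0$. By (3.1) it suffices to prove

$$p^{-1}\log\hat Z_n=2\lambda+\Psi(y)+o(1). \tag{4.3}$$

Tile the lattice with *cells* of $b\times b$ sites, and rescale the plane so that each cell has side $h$. The indices 1 and 2 refer to the horizontal and vertical directions.

A *profile* is a pair $\rho=(\rho_1,\rho_2)$ of functions with values in $[0,1]$, constant on cells, with $\int(\rho_1+\rho_2)\le\lambda$.

A *test field* is a pair $f=(f_1,f_2)$ with $f_i$ absolutely continuous in $x_i$. We require that $f_i$ and $\partial_if_i$ are bounded by 1, have $L^1$ norm at most $2\lambda$, and vary by at most $C_0h$ in each cell. Here $C_0$ is a large absolute constant. Define

$$\mathcal E(\rho)=\sup_f\int\Big\{2(\rho_1-\rho_2)^2-\sum_{i=1}^2\big[\rho_i\partial_if_i+2\rho_i(1-\rho_i)(\cosh f_1\cosh f_2-1)\big]\Big\}. \tag{4.4}$$

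Taking $f=0$ shows that $\mathcal E\ge0$.

#### Upper bound

Since $\hat Z_n$ increases with $\tau$ and $\Psi$ vanishes for $y\le0$, we may assume $y\ge0$.

**Lemma 1.** *We have*

$$p^{-1}\log\hat Z_n\le2\lambda+\sup_\rho\Big\{\frac y\lambda\int\rho_1\rho_2-\mathcal E(\rho)\Big\}+o(1).$$

*Proof.* By (3.2) with $z=e$, and $m\le n/2$, we may discard the trails with $t>C\lambda p$.

*Classes.* Consider non-reversing walks, which need not be trails. Put two of them in the same class if their first segments are parallel and their ends and bends lie, in order, in the same cells. We keep only classes that contain a retained trail. Their walks have length at most $2n$.

A segment *traverses* a cell if it meets the cell and has neither end in it. Let $b\rho_1$ and $b\rho_2$ be the numbers of horizontal and vertical segments traversing each cell. These depend only on the class and form a profile. Only $O(bt)$ passages lie outside traversals, so every trail in the class has

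$$m\le p^2\Big[\int\rho_1\rho_2+O(\lambda h)\Big].$$

A walk in the class is specified by $t+3$ coordinates, each with $b$ possible values. There is one for the line of each segment and one more for each end. At least $(b-1)^{t+3}$ choices give segments of non-zero length, and hence walks.

To count the trails, choose the rows of the horizontal segments in the order of the cells containing their left ends. A segment must avoid the $b\rho_1$ rows already taken by the segments that traverse its left-end cell. It therefore has at most $b(1-\rho_1)$ choices. The same count can be made with right ends, and for columns.

Taking the geometric mean, the class contains at most

$$b^{t+3}\prod_{\rm bends}\sqrt{(1-\rho_1)(1-\rho_2)}$$

trails. Since $(b/(b-1))^{t+3}=e^{o(p)}$, we obtain

$$\hat Z_n\le e^{o(p)}\sum_\omega p^{-t}\exp\Big(ap\int\rho_1\rho_2\Big)\prod_{\rm bends}\sqrt{(1-\rho_1)(1-\rho_2)}, \tag{4.5}$$

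where $\omega$ runs over all walks in the retained classes.

*Change of measure.* Let $\tilde\rho_i$ equal $\rho_i$ where $\rho_i\ge h$, and zero elsewhere. The profile $\tilde\rho$ is supported on at most $\lambda h^{-3}$ cells, so it has $e^{o(p)}$ possible values. Fix one of them, and a test field $f$ that attains $\mathcal E(\tilde\rho)$ to within $h$.

Give a bend the type $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$ if its two bonds point away from it in the directions $\sigma_1e_1$ and $\sigma_2e_2$. Consider a Markov walk which, on arriving at a site along axis $i$, makes each of the two available bends with probability

$$p^{-1}(1-\tilde\rho_i)\,e^{\sigma_1f_1+\sigma_2f_2},$$

and otherwise goes straight. Let $Q(\omega)$ be the probability that it follows $\omega$, given the first step. Let $\bar\omega$ be the reversal of $\omega$.

Write $\Gamma=\cosh f_1\cosh f_2$. The total bending probability, averaged over the two directions of travel along axis $i$, is $2(1-\tilde\rho_i)\Gamma/p$. Hence

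$$\sqrt{Q(\omega)Q(\bar\omega)}=p^{-t}\prod_{\rm bends}\Big[\sqrt{(1-\tilde\rho_1)(1-\tilde\rho_2)}\;e^{\sigma_1f_1+\sigma_2f_2}\Big]\exp\Big(-2p\int\sum_i\rho_i(1-\tilde\rho_i)\Gamma+O(\lambda hp)\Big).$$

A horizontal segment contributes to $\sum_{\rm bends}\sigma_1f_1$ the value of $f_1$ at its left end minus the value at its right end. The same holds vertically. Integrating along the segments,

$$\sum_{\rm bends}(\sigma_1f_1+\sigma_2f_2)=-p\int\sum_i\rho_i\partial_if_i+O(\lambda hp).$$

As $\tilde\rho_i\le\rho_i$, the summand in (4.5) is at most $\sqrt{Q(\omega)Q(\bar\omega)}\,e^{pX+O(\lambda hp)}$, where

$$X=\int\Big\{a\rho_1\rho_2+\sum_i\big[2\rho_i-2\tilde\rho_i^{\,2}+\rho_i\partial_if_i+2\rho_i(1-\tilde\rho_i)(\Gamma-1)\big]\Big\}.$$

The terms $2\rho_i$ contribute at most $2\lambda$. Elsewhere we may replace $\rho_i$ by $\tilde\rho_i$ at a cost $O(\lambda h)$, because $0\le\rho_i-\tilde\rho_i\le h$. Now

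$$4\tilde\rho_1\tilde\rho_2-2\tilde\rho_1^{\,2}-2\tilde\rho_2^{\,2}=-2(\tilde\rho_1-\tilde\rho_2)^2,$$

which is the cancellation between attraction and excluded volume. It gives

$$X\le2\lambda+\frac y\lambda\int\tilde\rho_1\tilde\rho_2-\mathcal E(\tilde\rho)+O(\lambda h).$$

Finally, $Q$ sums to one for each first step and length. By the Cauchy–Schwarz inequality, $\sum_\omega\sqrt{Q(\omega)Q(\bar\omega)}$ is therefore at most a power of $p$. ∎

**Lemma 2.** *The supremum in Lemma 1 is at most $\Psi(y)+o(1)$.*

*Proof.* Put $\ell=\lambda^{1/8}$ and $\eta=1/\ell$. Let $K_i$ be convolution in $x_i$ with $e^{-|x_i|/\ell}/(2\ell)$, and let $K=K_1K_2$. For $r\ge0$ we have

$$|\partial_iK_ir|\le K_ir/\ell,\qquad 1-K_i=-\ell^2\partial_i^2K_i. \tag{4.6}$$

Given a profile, write $\rho_0=(\rho_1+\rho_2)/2$ and $\bar\rho=K\rho_0$.

*The energy is controlled by $\bar\rho$.* Let

$$r_1=\tfrac12(1+K_1)\rho_2,\qquad r_2=\tfrac12(1+K_2)K_1^2\rho_1.$$

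Then

$$\int\rho_1\rho_2-\int(K\rho_1)(K\rho_2)=2\sum_i\int\rho_i(1-K_i)r_i.$$

For each $i$, use in (4.4) the field with $f_i=\lambda^{-1/2}\ell^2\partial_iK_ir_i$ and the other component zero. By (4.6) this is a test field, with $\int f_i^2\le\ell^2$ and $-\partial_if_i=\lambda^{-1/2}(1-K_i)r_i$. Since $\cosh f_i-1\le f_i^2$, we get

$$\int\rho_i(1-K_i)r_i\le\sqrt\lambda\,(\mathcal E+\ell^2).$$

Therefore

$$\int\rho_1\rho_2\le\int\bar\rho^{\,2}+4\sqrt\lambda\,(\mathcal E+\ell^2). \tag{4.7}$$

*The gradient of $\bar\rho$ is controlled by $\mathcal E$.* Put

$$H=(\bar\rho+\eta)(1-\bar\rho+\eta),\qquad G=\frac{\nabla\bar\rho}{4H},\qquad f=KG.$$

Applying (4.6) to $\rho_0$ and $1-\rho_0$ gives $|G_i|\le\min\{1/(2\ell),\bar\rho/4\}$, so $f$ is a test field. Integration by parts gives

$$-\sum_i\int\rho_i\partial_if_i=4\int H|G|^2-\frac12\int(\rho_1-\rho_2)(\partial_1f_1-\partial_2f_2).$$

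By (4.6) and $H\ge\eta$, the last term is in absolute value at most

$$2\int(\rho_1-\rho_2)^2+\frac1{16\ell}\int H|G|^2.$$

Next, $\Gamma-1\le\frac12(1+\ell^{-2})|f|^2$ and $|f|^2\le K|G|^2$. By concavity,

$$K\sum_i\rho_i(1-\rho_i)\le2\bar\rho(1-\bar\rho)\le2H.$$

The term of (4.4) containing $\Gamma-1$ thus costs at most $2(1+\ell^{-2})\int H|G|^2$. Altogether,

$$\mathcal E\ge\big(2-O(1/\ell)\big)\int H|G|^2. \tag{4.8}$$

Define $\Phi\in[0,\pi/2]$ by $\bar\rho+\eta=(1+2\eta)\sin^2\Phi$. Let $\Phi_0=O(\sqrt\eta)$ be its value when $\bar\rho=0$, and set $\varphi=\Phi-\Phi_0$. Then

$$H|G|^2=\tfrac14|\nabla\varphi|^2,\qquad \bar\rho-C\sqrt\eta\le\sin^2\varphi\le\sin^2\Phi-\sin^2\Phi_0\le\bar\rho.$$

Hence $\int\sin^2\varphi\le\lambda/2$ and $\int\bar\rho^{\,2}\le\int\sin^4\varphi+C\lambda\sqrt\eta$. With (4.7) and (4.8), this gives

$$\frac y\lambda\int\rho_1\rho_2-\mathcal E\le\frac y\lambda\int\sin^4\varphi-\frac{1-o(1)}2\int|\nabla\varphi|^2+o(1),$$

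uniformly in the profile.

Dilate $\varphi$ so that $\int\sin^2\varphi=\frac12$; the case $\varphi=0$ is trivial. In two dimensions this leaves $\int|\nabla\varphi|^2$ unchanged. The right side is then at most $\Psi(y)+o(1)$, by continuity of $\Psi$. ∎

#### Lower bound

**Lemma 3.** *For every real $y$ we have $p^{-1}\log\hat Z_n\ge2\lambda+\Psi(y)-o(1)$.*

*Proof. Choice of density.* For $\rho=\sin^2\varphi$ and $A=\rho(1-\rho)$, we have $\frac12|\nabla\varphi|^2=|\nabla\rho|^2/(8A)$. This expression is jointly convex in $(\rho,\nabla\rho)$.

Take a compactly supported near-maximiser of (4.1). Convolve its $\rho$ with a narrow normalised copy of $e^{-\sqrt{1+|x|^2}}$ and multiply by a constant slightly below 1. By convexity, neither operation increases the gradient term. After a dilation we obtain a near-maximiser $\rho_*$ that decays exponentially and satisfies

$$0<\rho_*\le1-c,\qquad |\nabla\rho_*|+|\nabla^2\rho_*|\le C\rho_*.$$

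Constants may now depend on $\rho_*$.

Let $\rho(x)=\rho_*(x/\sqrt{\lambda'})$, where $\lambda'=\lambda(1-C_1h)$ and $C_1$ is a large constant. Thus $2\int\rho=\lambda'$. For each bend type put

$$\nu_\sigma=A+\tfrac14(\sigma_1\partial_1\rho+\sigma_2\partial_2\rho)=A(1+z_\sigma),\qquad z_\sigma=O(\lambda^{-1/2}).$$

*A walk on the cells.* Join neighbouring cells by coarse bonds, and let $\rho(e)$ be the value of $\rho$ at the midpoint of the bond $e$. At a cell, write $\rho_E,\rho_W,\rho_N,\rho_S$ for these four values and evaluate $A$ at the centre. Assign to the four bends the flows

$$T_\sigma=hA+\tfrac14\sigma_1(\rho_E-\rho_W)+\tfrac14\sigma_2(\rho_N-\rho_S)=h\nu_\sigma+O(h^2\rho).$$

Assign to the two straight passages the flows $\frac12(\rho_E+\rho_W)-2hA$ and $\frac12(\rho_N+\rho_S)-2hA$.

All flows are positive, and the three that use a given bond $e$ add up to $\rho(e)$. Let a walk entering a cell along $e$ choose its passage with probability equal to the flow divided by $\rho(e)$. This is a Markov chain on directed coarse bonds, with stationary law proportional to $\rho(e)$.

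Let $M=\lceil h^2p\rceil$. Let $N=O(\lambda p/h)$ be the largest multiple of $M$ not exceeding $b\sum_e\rho(e)$. Sample $M$ independent stationary *pieces*, each with $N/M$ passages. The expected number of uses of an unoriented passage is $b(1+O(h^3))$ times its flow.

The vector of these counts has total variance at most $N^2/M$, and

$$\frac{N^2}{M(hb)^2}=O(\lambda^2h^2)\to0.$$

So, with probability tending to one, every count is within $hb$ of its mean. Similarly, the total of any bounded function of the passages is within $o(p)$ of its mean, since $N/\sqrt M=o(p)$. In particular there are $O(\lambda p)$ bends.

Join consecutive pieces by non-reversing coarse paths with $O(1)$ bends each. By Markov's inequality, with probability tending to one, these can be chosen with total length $O(\lambda p)$. They add $O(M)=O(hb)$ segments. Their bends, and the ambiguity in recovering the pieces from the joined walk, cost a factor $e^{O(M\log p)}=e^{o(p)}$.

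*From cells to trails.* At most $b(\rho+O(h))$ horizontal segments meet any cell. Assign rows in the order of left ends, giving different rows to segments that share a cell. Each segment has at least $b(1-\rho-O(h))$ choices, with $\rho$ evaluated at its left end. Assign columns likewise, using lower ends.

Every such assignment is a trail. Rows and columns traversing the same cell cross, so

$$m\ge p^2\Big[\int\rho^2-O(\lambda h)\Big].$$

The length is at most $p^2[\lambda'+O(\lambda h)]$, which is below $n-4$ if $C_1$ is large. Delete the last step if parity requires it, pad to length $n$, and translate to the origin. These operations cost only a power of $p$.

*Total weight.* Give each coarse passage a score made of three terms:

- minus the logarithm of its transition probability;
- $\log h$ if it is a bend, which accounts for the factor $b/p$;
- $\log(1-\rho)$ for each left or lower end of a segment that it forms.

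The score is bounded, since bends have probability of order $h$. By the counts above, the sum of $p^{-t}$ over our trails is at least $e^{S-o(p)}$, where $S$ is the expected total score.

In each cell, the straight passages contribute $b\sum_\sigma T_\sigma+O(bh^2\rho)$ to $S$. The first two terms for the bends contribute $b\sum_\sigma T_\sigma\log(h\rho/T_\sigma)+O(bh^2\rho)$. Left and lower ends have combined density $4A+\frac12(\partial_1\rho+\partial_2\rho)$, and $\int\partial_i\rho\,\log(1-\rho)=0$. Since $\sum_\sigma\nu_\sigma=4A$, we find

$$\frac Sp=\int\sum_\sigma\nu_\sigma\Big(1-\log\frac{\nu_\sigma}A\Big)+O(\lambda h).$$

Now $(1+z)(1-\log(1+z))=1-z^2/2+O(|z|^3)$, and $\sum_\sigma z_\sigma^2=|\nabla\rho|^2/(4A^2)$. Including the factor $\tau^m$, we obtain

$$\frac1p\log\hat Z_n\ge\int\Big[4\rho(1-\rho)+a\rho^2-(1+o(1))\frac{|\nabla\rho|^2}{8A}\Big]-o(1).$$

The right side equals

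$$2\lambda+y\int\rho_*^2-\int\frac{|\nabla\rho_*|^2}{8\rho_*(1-\rho_*)}+o(1).$$

The choice of $\rho_*$ completes the proof. ∎

Lemmas 1–3 give (4.3), and hence Theorem 1.

### 4.2 Energy distribution

Theorem 1 rules out coexistence of coil and globule in its range of lengths.

**Corollary.** *Take $n$, $p$ and $\tau$ as in Theorem 1, and let $\epsilon>0$. Except with probability exponentially small in $p$,*

$$\Psi'(y-)-\epsilon\le m/n\le\Psi'(y+)+\epsilon.$$

*Both derivatives vanish for $y\le y_c$. They are of order $y-y_c$ just above $y_c$, and tend to $\frac12$ as $y\to\infty$. Furthermore, there is $c>0$ such that, for every small $\epsilon>0$,*

$$\sup_{\tau>0}\ \min\big\{\mathbb P(m\le c\epsilon n),\ \mathbb P(m\ge\epsilon n)\big\}\longrightarrow0. \tag{4.9}$$

*Proof.* Theorem 1 gives

$$p^{-1}\log\langle e^{\delta pm/n}\rangle\to\Psi(y+\delta)-\Psi(y),$$

so the first claim is Chernoff's bound. The statements about derivatives follow from the properties of $\Psi$ and convexity.

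For (4.9), choose $y_0>y_c$ with $c\epsilon<\Psi'(y_0-)$ and $\Psi'(y_0+)<\epsilon$. The law of $m$ increases stochastically with $\tau$. Hence the second probability is small for all $y\le y_0$, and the first for all $y\ge y_0$. ∎

Shorter trails behave in the opposite way.

**Theorem 2.** *Let $n\to\infty$ with $n\ll p^2$, and put $V=\sqrt n\log(p/\sqrt n)$. For $0\le u\le\frac12$,*

$$\frac1V\log\sum_{\mathcal T_n:\ |m/n-u|\le\epsilon}p^{-t}\longrightarrow-\sqrt{8u}, \tag{4.10}$$

*in the sense that the upper and lower limits both tend to this value as $\epsilon\to0$. If $\tau_n$ is defined by $\langle m\rangle=n/4$, then*

$$\log\tau_n\sim\frac4{\sqrt n}\log\frac p{\sqrt n}.$$

*At $\tau_n$, the law of $m/n$ converges to two equal point masses at $0$ and $\frac12$. The barrier between them is highest at $u=\frac18$, where it is $(\frac12+o(1))V$.*

*Proof. Upper bound.* Order the $k\le t/2+1$ horizontal segments by height. Consider a vertical segment that crosses the $i$th. Its lower end is an end either of a lower horizontal segment or of the trail, so there are at most $2i$ such vertical segments. Using upper ends, there are also at most $2(k+1-i)$.

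Summing over $i$ gives at most $(k+1)^2/2$ crossings. There are at most $t/2$ collisions, so

$$m\le(t+6)^2/8. \tag{4.11}$$

Apply (3.2) with $t_0=\sqrt{8(u-\epsilon)_+n}-6$ and $z=p/\sqrt n$. Since $\sqrt n=o(V)$, this gives the upper bound in (4.10).

*Lower bound.* We use spirals that fill a diamond. Let $D$ be a multiple of $2w$, where $w$ is a positive integer. For $1\le j\le D$, start from

$$\xi_j=\lceil j/2\rceil,\qquad \zeta_j=\lceil(D+1-j)/2\rceil.$$

Within each of the four subsequences of $\xi$ or $\zeta$ with fixed parity of $j$, permute the values in consecutive blocks of $w$. There are $(w!)^{2D/w}\ge(w/e)^{2D}$ outcomes.

Put $x_j=(-1)^j\xi_j$ and $y_j=(-1)^j\zeta_j$, and join the points

$$(x_1,y_1),\ (x_2,y_1),\ (x_2,y_2),\ (x_3,y_2),\ \dots,\ (x_D,y_D).$$

This takes at most $D^2+2D$ steps. If that is less than $n$, continue to the right until the length is $n$.

All segments lie on different lines, so the result is a trail with fewer than $2D$ bends. Different outcomes give different trails, even after translation.

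We have $|\xi_j-j/2|\le w$ and $|\zeta_j-(D-j)/2|\le w$. So the segment in row $y_j$ crosses the segment in column $x_i$ whenever $2\le i<j-4w$ and $j<D$. Together with (4.11), this gives $m=D^2/2+O(wD)$.

Take $w=\lceil\delta\sqrt n\rceil$ with $\delta$ sufficiently small in terms of $u$ and $\epsilon$. Let $D$ be the largest multiple of $2w$ below $\sqrt{2un}-2$. These trails have $|m/n-u|\le\epsilon$, and total weight at least

$$(w/ep)^{2D}\ge\exp\big(-\sqrt{8u}\,V-O(\sqrt n)\big).$$

For $u=0$ use a straight rod. This proves (4.10).

*The transition.* At $\log\tau=\beta V/n$, the exponential rate of the weight near $u$ is $\beta u-\sqrt{8u}$. This is strictly convex in $u$, so its maximum is at an end of $[0,\frac12]$. The maximum is at $0$ for $\beta<4$ and at $\frac12$ for $\beta>4$. At $\beta=4$ both ends give zero, and the minimum is $-\frac12$, at $u=\frac18$. The remaining claims follow. ∎

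### 4.3 Low temperature region

We now fix both weights and let $n\to\infty$.

**Theorem 3.** *For all $\tau,p>0$ there is $\theta>0$ such that*

$$\mathbb P(n-2m\le\theta n)\le e^{-\theta n}$$

*for large $n$. In particular $\liminf_n v_n\ge\theta$, so the model has no maximally dense phase.*

*Proof.* Let $W$ be the weight of the trails with $n-2m\le\theta n$. Such a trail has at most $\theta n+2$ sites that are visited but not doubly visited.

Call a square of $4\times4$ sites *full* if all its sites are doubly visited. Every neighbour of a doubly visited site is visited. Hence all but $16(\theta n+2)$ of the doubly visited sites are lower left corners of full squares. For small $\theta$, the trail therefore contains at least $n/150$ disjoint full squares.

Choose $k=\lceil\theta n\rceil$ of these, and treat them one at a time. Delete the four bonds of the central plaquette and pair the two remaining bonds at each of its corners. This may split the trail into an open path and some closed loops, each of which meets the square.

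The bonds remaining inside the square still connect its 16 sites. So, as long as there are two or more components, two of them meet at a site of the square. Changing the pairing there merges them. We thus recover a single trail, having altered only this square.

After treating all $k$ squares, pad by $4k$ steps. The result lies in $\mathcal T_n$, and its weight is at least $c^k$ times the original weight, where $c=c(\tau,p)$.

To reverse the construction, first undo the padding, in $O(n)$ ways. Next choose the lower left corners of the plaquettes from at most $\theta n+4k$ singly visited sites. Finally restore the pairings, in at most $3^{16k}$ ways. Hence

$$\binom{\lfloor n/150\rfloor}{k}c^k\,W\le Cn\,2^{\theta n+4k}\,3^{16k}\,Z_n.$$

The binomial coefficient is at least $(300\theta)^{-k}$. For small enough $\theta$ this gives $W/Z_n\le Cne^{-2\theta n}$. ∎

## 5 Phase diagram and conclusions

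For large stiffness, the order of the collapse is governed by $n/p^2$.

| Lengths | Location of the collapse | Behaviour of the energy |
|---|---|---|
| $1\ll n\ll p^2$ | $\log\tau\sim4n^{-1/2}\log(p/\sqrt n)$ | jumps from $0$ to $\frac12$, with two peaks |
| $p^2\ll n\ll p^{21/10}$ | $\log(\tau/\tau_B)\sim y_c\,p/n$ | rises continuously from $0$, with no coil–globule coexistence |

This establishes the first-order limit at infinite stiffness and the crossover scale $p\asymp\sqrt n$, both proposed in [4]. It also fits the distributions reported there. Two peaks were seen at $n/p^2\approx0.05$, and one peak at $n/p^2\approx10$ and $41$.

In the continuous regime, the energy changes by an amount of order one over a window of width $p/n$. The specific heat averaged over that window is therefore of order $n/p$. These are the powers of $n$ usually associated with a first-order transition, although there is no latent heat at $y_c$. Specific-heat exponents alone cannot distinguish the two cases.

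Theorem 3 shows that singly visited sites have positive density at every finite $\tau$ and $p>0$. The maximally dense region in the phase diagram of [4] is therefore not maximally dense. This confirms, for the square lattice, the vacancies found on the Husimi lattice [7].

Two questions remain. The limit $p^{21/10}$ comes from our coarse-graining errors, and we have not excluded a weak first-order transition at much greater lengths, such as the Husimi solution predicts. We have also not proved that $\Psi$ is differentiable at every $y>y_c$. A kink there would be a jump between two globules, rather than between coil and globule.
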